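\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Counting the gaps of a strip with periodic point interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We count the spectral gaps of the Dirichlet Laplacian in a strip of width $\pi$ with point interactions repeated with a period $\ell$. For a single array at a distance $b$ from the wall, the number of gaps is known to be unbounded as $\ell\to\infty$. We find its asymptotics: there are $\ell\int_1^E\rho(z)\,dz+o(\ell)$ gaps below the energy $E$, uniformly for $E$ up to a power of $\ell$. The density $\rho$ is positive at almost all energies if and only if $b/\pi$ is irrational. It decays at least exponentially with the number of open channels, and its total integral lies between $\sqrt3/\pi$ and $7$. We then fix the period and allow any finite number of centers per cell. For almost every $\ell$, only $O(E^{1/2+\eps})$ of the roughly $\ell E/4$ possible gaps below $E$ are open, and we bound the Hausdorff dimension of the exceptional periods. Whether the number of gaps is always finite remains open.
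\end{abstract}

\tableofcontents

\section{Introduction}

A periodic Schr\"odinger operator on the line has as a rule infinitely many spectral gaps. Bethe and Sommerfeld conjectured that in higher dimensions there are only finitely many. For regular potentials in the whole space this is now a theorem; see \cite{DT} for the plane and \cite{Pa} for the general case and its history. Waveguides are periodic in one direction only, and they are understood much less well. Gaps can be opened in them in various ways \cite{BP,Na}, and the example of quantum graphs \cite{ET} shows that the dimension alone does not decide how many there are.

A solvable model for this question was proposed by Exner, Gawlista, \v Seba and Tater \cite{EGST}. It is a hard--wall strip containing a periodic array of point interactions. They proved that for any coupling the number of gaps exceeds any given bound once the period $\ell$ is long enough, and they asked whether it can be infinite. The same result and question for a tube appear in \cite{Ex}. The gaps of \cite{EGST} lie in an energy window with a single open channel, where the system is close to the Kronig--Penney model. That argument does not tell whether gaps exist when several channels are open, nor how many there are in total.

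The upper bounds known to us require a short period. For bounded periodic perturbations of a strip, Beeken \cite{Be} proved that the number of gaps is finite if the ratio of the half--period to the width is less than $1/16$, and Borisov \cite{Bo} raised this constant to about $0.10121$. Their method applies to point interactions too, as we note in Section~2.2. For longer periods we know of no general estimate better than the number of bands, which is about $\ell E/4$ below the energy $E$.

We improve the picture from both sides. In Section~3 we replace the existence result of \cite{EGST} by the asymptotic formula (\ref{main1}), valid for any number of open channels. Gaps turn out to appear in every energy interval above the first threshold, unless the array lies on a nodal line of a transverse mode. They become rare so quickly, however, that their number up to the energy $\ell^\gamma$, for a certain $\gamma>0$, is at most $7\ell+o(\ell)$. We describe the spectrum by a linear flow on a torus, an idea taken from the theory of quantum graphs \cite{BG,BB}. The main difficulty here is that we count the gaps instead of measuring them, so arbitrarily narrow ones have to be controlled.

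In Section~4 we fix the period and prove the bound (\ref{main2}): for almost every $\ell$, and for all configurations of the centers at once, there are $O(E^{1/2+\eps})$ gaps below $E$. Like \cite{Be,Bo}, we start from the Fourier coefficients of the free counting function, following Dahlberg and Trubowitz \cite{DT}. Instead of the first few coefficients we use those whose index is a prime of size nearly $\sqrt E$. This leads to a variance estimate of the kind met in the metric theory of pair correlations \cite{RT}. We do not prove that the number of gaps is finite, so the question of \cite{EGST} is narrowed but not settled.

\section{Gaps and the free counting function}

\subsection{The model}

Let $H$ be the Dirichlet Laplacian in $\R\times(0,\pi)$ with an $\ell$--periodic family of point interactions, $N$ in each cell, as constructed in \cite[Sec.~7.1]{EGST}; for the general theory see \cite{AGHH}. It is the direct integral of operators $H(\vartheta)$, $|\vartheta|\le\pi$, on the cell, with the Bloch condition $\psi(x+\ell,y)=e^{i\vartheta}\psi(x,y)$. Their eigenvalues depend continuously on $\vartheta$ and sweep out the spectrum of $H$. A {\em gap} is a bounded component of the complement of this spectrum in $\R$. We denote by $G(\ell,E)$ the number of gaps which meet $(-\infty,E]$.

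At the energy $z$ the open channels are those with $1\le n<\sqrt z$. Their momenta are $k_n=\sqrt{z-n^2}$, and we put
\[
K(z):=\sum_{n<\sqrt z}k_n\,,\qquad S_p:=\sum_{n<\sqrt z}\sin(p\ell k_n)\,,\quad p=1,2,\dots
\]
We write $A\lesssim B$ if $A\le CB$. The constant $C$ may change from line to line.

\subsection{Two restrictions on gaps}

Let $\nu(\vartheta,z)$ and $\nu_0(\vartheta,z)$ count the eigenvalues below $z$ of $H(\vartheta)$ and of the free operator $H_0(\vartheta)$. Both operators extend the same symmetric operator with deficiency indices $(N,N)$, and $H_0(\vartheta)$ is its Friedrichs extension. Hence $\nu_0\le\nu\le\nu_0+N$. The free counting function is explicit, and so is its Fourier series,
\begin{equation}\label{fourier}
\nu_0(\vartheta,z)=\sum_{n<\sqrt z}\#\{m\in\Z:\ |\vartheta+2\pi m|<\ell k_n\}
=\frac{\ell}{\pi}K(z)+\frac2\pi\sum_{p=1}^\infty\frac{S_p}{p}\cos p\vartheta\,.
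\end{equation}

If $z$ lies in a gap, then $\nu(\vartheta,z)$ is an integer $j$ independent of $\vartheta$, and different gaps have different labels $j$. Averaging over $\vartheta$ we find $0\le j-\ell K(z)/\pi\le N$. Therefore {\em the number of gaps which meet $[z,z+\delta]$ is at most}
\begin{equation}\label{labels}
N+1+\frac\ell\pi\bigl(K(z+\delta)-K(z)\bigr)\ \le\ N+1+\ell\Bigl(\frac\delta4+\frac{\sqrt\delta}{\pi}\Bigr).
\end{equation}
The inequality holds because $(z+\delta-n^2)_+^{1/2}-(z-n^2)_+^{1/2}$ is a unimodal function of $n\ge0$, with integral at most $\pi\delta/4$ and maximum at most $\sqrt\delta$. In the same way we get the trivial bound $G(\ell,E)\le \ell E/4+N+1$, and also $G(\ell,1)\le N+1$.

Furthermore, in a gap $\nu_0(\cdot,z)$ takes values in $[j-N,j]$, so its variance is at most $N^2/4$. By Parseval's identity, {\em every $z$ in a gap satisfies}
\begin{equation}\label{parseval}
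\sum_{p=1}^\infty\frac{S_p^2}{p^2}\le\frac{\pi^2N^2}{8}\,.
\end{equation}
It is shown in \cite{Bo} that $\sup_p|S_p|/p\gtrsim z^{1/4}$ for large $z$ if $\ell/2\pi$ is below the constant quoted in the introduction. For such periods (\ref{parseval}) leaves only finitely many gaps. We shall not use this fact.

\section{A single array with a long period}

Until Section~3.5 we suppose that $N=1$. The centers have the coupling constant $\alpha\in\R$ and the transverse coordinate $b\in(0,\pi)$, both fixed. Let $q\ge2$ be the least positive integer with $\sin qb=0$, and put $q=\infty$ if $b/\pi$ is irrational. The $q$--th channel does not feel the array, so there are no gaps above $q^2$.

\subsection{The spectral condition}

Let $M^2<z<(M+1)^2$ with $1\le M<q$, and put $c:=\cos\vartheta$. By \cite[Sec.~7]{EGST}, a number $z$ which is not a free eigenvalue is an eigenvalue of $H(\vartheta)$ if and only if $\xi=\alpha$, where
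\[
\xi=\frac1\pi\sum_{n=1}^\infty\left(\frac{\sinh(\ell\sqrt{n^2-z})}{\cosh(\ell\sqrt{n^2-z})-c}\,\frac{\sin^2nb}{\sqrt{n^2-z}}-\frac1{2n}\right).
\]
We separate the rapidly varying phases $u_n(z):=\ell k_n$, $n\le M$, from the slowly varying quantities
\begin{gather*}
w_n:=\frac{\sin^2nb}{\pi k_n}>0\,,\qquad v_n:=\frac1{2k_n}\,,\\
\beta:=\alpha+\sum_{n\le M}\frac1{2\pi n}-\frac1\pi\sum_{n>M}\left(\frac{\sin^2nb}{\sqrt{n^2-z}}-\frac1{2n}\right).
\end{gather*}
The function $\beta$ is strictly decreasing between two thresholds, so it has at most one zero there. We exclude this zero from now on. For any $u$ in the torus $\T^M=(\R/2\pi\Z)^M$ we write $c_n=\cos u_n$ and $s_n=\sin u_n$, and define
\begin{equation}\label{fQ}
f(c):=\sum_{n=1}^M\frac{w_ns_n}{c_n-c}-\beta\,,\qquad Q(c;u,z):=f(c)\prod_{n=1}^M(c_n-c)\,.
\end{equation}
Thus $Q$ is a polynomial in $c$ of degree $M$. For $u=u(z)$ we have $\xi-\alpha=f+r_\ell$. The remainder $r_\ell(c,z)$ comes from the closed channels. Together with its first derivatives it is exponentially small as $\ell\to\infty$, uniformly in $|c|\le1$ and locally uniformly in $z$.

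It remains to inspect the free eigenvalues, that is, the case $c=c_n$. A multiple one persists, because some eigenfunction vanishes at the center. A simple one does not. Indeed, Green's formula with the free eigenfunction, which is nonzero at the center, shows that an eigenfunction of $H(\vartheta)$ has no logarithmic singularity. It would then be a free eigenfunction vanishing at the center. A free eigenvalue is multiple exactly when $s_n=0$ or $c_n=c_m$ for some $m\neq n$, which is equivalent to $Q(c_n)=0$. Consequently, {\em $z$ belongs to the spectrum of $H$ if and only if}
\begin{equation}\label{secular}
D_\ell(c,z):=Q(c;u(z),z)+r_\ell(c,z)\prod_{n=1}^M(c_n-c)
\end{equation}
{\em has a zero $c\in[-1,1]$.}

\subsection{The gap density}

When the energy increases by $t/\ell$, the phases move by approximately $tv$, where $v=(v_1,\dots,v_M)$, while the other quantities hardly change. We therefore freeze $z$ and consider the flow $u\mapsto u+tv$ together with the open set
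\[
U_z:=\{u\in\T^M:\ Q(c;u,z)\ne0\ \text{ for all }c\in[-1,1]\}\,.
\]
An {\em exit} is the right endpoint of a component of $\{t:\ u+tv\in U_z\}$. Let $\cN(u,z)$ be the number of exits in $(0,1)$, and define
\begin{equation}\label{rho}
\rho(z):=\int_{\T^M}\cN(u,z)\,\frac{du}{(2\pi)^M}\quad\text{for }z<q^2,\qquad\rho(z):=0\quad\text{for }z>q^2.
\end{equation}
The flow preserves the measure, so the mean number of exits in a time $T$ is $\rho T$. We shall often use the monotonicity
\begin{equation}\label{monotone}
\partial_tf=\sum_{n=1}^Mw_nv_n\frac{1-cc_n}{(c_n-c)^2}>0\,,\qquad c\in[-1,1]\setminus\{c_1,\dots,c_M\}\,.
\end{equation}

Let us first show that $U_z$ is not empty. We choose the phases one by one, starting from $f_0=-\beta\ne0$. Suppose that the function $f_j$ containing the first $j$ terms of the sum in (\ref{fQ}) has distinct poles in $(-1,1)$ and no zeros in $[-1,1]$. Then $|f_j|$ is bounded away from zero there, and $f_j$ is bounded and of one sign on some interval $[1-\delta,1]$. Take $u_{j+1}$ small and of that sign. On $[-1,1-\delta]$ the new term is uniformly small. On $[1-\delta,c_{j+1})$ it has the sign of $f_j$. On $(c_{j+1},1]$ its modulus is at least $w_{j+1}|\cot(u_{j+1}/2)|$, which exceeds $|f_j|$. Hence $f_{j+1}$ has no zeros either, and after $M$ steps we reach a point of $U_z$.

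Every trajectory leaves $U_z$ within the time $\pi/v_1$, because $s_1=0$ implies $Q(c_1)=0$. Since $U_z$ has positive measure, it follows that {\em $\rho(z)>0$ for $z<q^2$.} If $M=1$, the root of $Q$ is $c_1-w_1s_1/\beta$. This is a sinusoid in $u_1$ with an amplitude greater than one, so
\begin{equation}\label{onechannel}
\rho(z)=\frac{1}{2\pi\sqrt{z-1}}\,,\qquad 1<z<4\,.
\end{equation}

For an upper bound, let $\cA$ be the set of those $u$ for which the $c_n$ are distinct points of $(-1,1)$ and the signs of the $s_n$ alternate when the $c_n$ are ordered by size. We have $U_z\subset\cA$, because $f$ has a zero between neighboring poles with residues of the same sign. For $u\in\cA$ the poles cut $[-1,1]$ into intervals. We call such an interval positive or negative according to the infinite limit of $f$ at the poles which bound it. Then $u\in U_z$ means that $f$ has the corresponding sign throughout each interval.

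Since $\partial_tc_n=-v_ns_n$, the positive intervals shrink along the flow and the negative ones expand. Suppose that a trajectory stays in $\cA$ during $[t_1,t_2]$ and is in $U_z$ at both ends, and let $t_1<t<t_2$. A point $c$ which is in a positive interval at the time $t$ has been there since $t_1$, so $f(c)>0$ by (\ref{monotone}). A point in a negative interval stays there until $t_2$, so $f(c)<0$. Thus each passage through $\cA$ contains at most one passage through $U_z$, and $\rho$ does not exceed the mean rate of exits from $\cA$.

This rate can be computed. Neighboring poles have opposite signs of $s_n$, so almost every trajectory leaves $\cA$ only through the hypersurfaces $u_n\in\pi\Z$ and $u_n+u_m\in2\pi\Z$. They are crossed with the frequencies $v_n/\pi$ and $(v_n+v_m)/2\pi$. At a crossing the other phases are uniformly distributed. The signs of their sines are therefore independent of each other and of the cosines, and each is $\pm$ with probability $1/2$. Exactly one choice of these $M-1$ or $M-2$ signs makes the trajectory arrive from $\cA$. We conclude that
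\begin{equation}\label{rhobound}
\rho(z)\le2^{1-M}\sum_n\frac{v_n}\pi+2^{2-M}\sum_{n<m}\frac{v_n+v_m}{2\pi}=\frac{M}{2^{M-1}}\,\frac{K'(z)}\pi\,.
\end{equation}
Here $K'/\pi$ is the density of bands. The trapezoidal rule for a concave function gives $K(M^2)\le\pi M^2/4-M/2$, and $K(1)=0$, so $K(M^2)\le\pi(M^2-1)/4$ for all $M\ge1$. Since $M2^{1-M}$ is nonincreasing, summation by parts together with (\ref{onechannel}) yields
\begin{equation}\label{total}
\frac{\sqrt3}{\pi}\ \le\ \int_1^\infty\rho(z)\,dz\ \le\ \frac14\sum_{M=1}^\infty\frac{M(2M+1)}{2^{M-1}}=7\,.
\end{equation}

\subsection{Degenerate phases}

The function (\ref{secular}) is only approximated by the frozen model. If two bands of the model touch, an arbitrarily small correction may open a gap between them. To exclude this, let $Z_z\subset\T^M$ be the set of phases for which one of the following holds:
\begin{itemize}
\item[(a)] $Q=\partial_tQ=0$ at some $c\in[-1,1]$;
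\item[(b)] $(1-c^2)Q$ has two distinct multiple roots in $[-1,1]$.
\end{itemize}
It is a semialgebraic set in the variables $c_n,s_n$. We are going to show that {\em its dimension is at most $M-2$}; for $M=1$ this means that it is empty.

Consider (a), and let $\Pi$ be the product of the nonvanishing factors $c_n-c$. By (\ref{monotone}), $c$ must equal some $c_n$. If there is just one such $n$, then $Q=0$ forces $s_n=0$, and $\partial_tQ=w_nv_nc_n\Pi\ne0$. If there are just two, $n$ and $m$, then
\[
\partial_tQ=-s_ns_m(w_nv_m+w_mv_n)\,\Pi\,,
\]
which vanishes only if $s_n=s_m=0$. Otherwise three of the cosines coincide. Each of the last two conditions has codimension two.

As for (b), the polynomials of degree $M$ with the leading coefficient $(-1)^{M+1}\beta$ form an $M$--dimensional space, in which (b) defines a set of codimension at least two. A semialgebraic map with finite fibers preserves dimension, so it suffices to check that $u\mapsto Q(\cdot;u,z)$ has finite fibers. We use a compactness argument familiar from inverse eigenvalue problems \cite{Fr}. Allow complex $c_n,s_n$ with $c_n^2+s_n^2=1$, and suppose that a fiber is unbounded. Along a suitable sequence in it we have $c_n\to\infty$ and $s_n/c_n\to\pm i$ for $n$ in a nonempty set $Y$, while the other variables converge. Since $Q$ is fixed, $f(c)=Q(c)/\prod_n(c_n-c)$ tends to zero for all but finitely many $c$. In the limit,
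\[
\sum_{n\notin Y}\frac{w_ns_n}{c_n-c}+i\sum_{n\in Y}\pm w_n-\beta=0\,.
\]
Letting $c\to\infty$ and taking the real part, we get $\beta=0$, which was excluded. Every fiber is therefore a compact affine algebraic set over $\mathbb C$, and hence finite.

It follows that for almost every $u$ the segment $\{u+tv:\ 0\le t\le1\}$ avoids $Z_z$. Each trajectory has only countably many exits, so we may also require that neither $t=0$ nor $t=1$ is an exit. We call such a pair $(u,z)$ {\em regular}.

\subsection{Counting at bounded energies}

Let $(u,z)$ be regular, and let $D(c,t)$ be a real function which is $C^1$--close to $Q(c;u+tv,z)$ on $[-1,1]\times[-1,2]$. Define the exits of $D$ as before, from the set of those $t$ for which $D(\cdot,t)$ has no zero in $[-1,1]$. At a point $t_0\in[0,1]$ there are three possibilities.

If $Q$ has no root in $[-1,1]$, then neither has $D$ for $t$ near $t_0$. If $Q$ has a simple root in $(-1,1)$, then $D(\cdot,t)$ changes sign for $t$ near $t_0$. In both cases there are no exits nearby.

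In the remaining case every root in $[-1,1]$ is a multiple root of $(1-c^2)Q$. Since (b) fails, there is exactly one root $c_*$, and since (a) fails, $\partial_tQ\ne0$ there. By the implicit--function theorem, the zeros of $D$ with $t$ near $t_0$ are then given by a single continuous graph $t=t(c)$ over a closed interval around $c_*$ in $[-1,1]$. The range of $t(\cdot)$ is a closed interval which depends continuously on $D$. For $D=Q$ it contains $t_0$ and has a positive length. Hence a small neighborhood of $t_0$ contains exactly one exit of $D$ if $t_0$ is an exit of $Q$, and none otherwise. By compactness, $D$ has exactly $\cN(u,z)$ exits in $(0,1)$.

Now let $\cN_\ell(z')$ be the number of upper gap endpoints of $H$ in $(z',z'+1/\ell)$. If $\ell$ is large and $(u(z'),z')$ is close to $(u,z)$, then $D_\ell(c,z'+t/\ell)$ is $C^1$--close to $Q(c;u+tv,z)$. Thus every regular pair has a neighborhood on which $\cN$ is constant and in which
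\[
\cN_\ell(z')=\cN(u(z'),z')
\]
holds for all large $\ell$.

Take a compact interval $I\subset(1,q^2)$ which contains no threshold and no zero of $\beta$. For a nonzero $m\in\Z^M$ the function $\sum_nm_nk_n$ is analytic on $I$. It is not constant, because its terms have different branch points. By the Riemann--Lebesgue lemma, the curve $z\mapsto(u(z),z)$ therefore becomes equidistributed in $\T^M\times I$ as $\ell\to\infty$. Finitely many of the above neighborhoods cover this set up to an arbitrarily small measure, and $\cN_\ell$ is uniformly bounded on $I$ by the first expression in (\ref{labels}). The number of gaps which meet $I$ is thus
\[
\ell\int_I\cN_\ell(z)\,dz+O(1)=\ell\int_I\rho(z)\,dz+o(\ell)\,.
\]
By (\ref{labels}), a $\delta$--neighborhood of an excluded point meets $O(1+\ell\sqrt\delta)$ gaps. Letting $\delta\to0$ we obtain
\begin{equation}\label{fixedE}
\lim_{\ell\to\infty}\frac{G(\ell,E)}{\ell}=\int_1^E\rho(z)\,dz\qquad\text{for every }E\ge1\,.
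\end{equation}
The convergence is locally uniform in $E$, because the functions are monotone and the limit is continuous.

\subsection{Many open channels}

To let $E$ grow with $\ell$ we need a bound which does not rely on equidistribution in the whole torus. The following one holds for any $N$, with constants depending on $N$ only. Let $\ell\ge1$ and $M\ge5N^2$, let $P$ be the integer part of $M/5N^2$, and put
\[
W(u):=\sum_{p=1}^P\Bigl[\Bigl(\sum_{n=1}^M\sin pu_n\Bigr)^2-\frac M2\Bigr]
=-\frac12\sum_{n}\sum_{p=1}^P\cos2pu_n+\sum_{n\ne m}T(u_n,u_m)\,,
\]
where $T(x,y):=\sum_{p\le P}\sin px\,\sin py$. If $z\in(M^2,(M+1)^2]$ lies in a gap, then (\ref{parseval}) gives $\sum_{p\le P}S_p^2\le PM/4$. Hence $|W(u(z))|\ge PM/4\gtrsim M^2$.

Such values are rare on the torus. The first part of $W$ is a sum of $M$ independent variables of zero mean bounded by $P$, so its twelfth moment is $O(M^{18})$. A term in the twelfth power of the second part corresponds to a multigraph with twelve edges, whose vertices are the distinct indices. Its mean vanishes unless all degrees are at least two. There are then $V\le12$ vertices and $V'\le6$ components. We use $\int|T(x,y)|\,dy\lesssim\ln M$ on the $V-V'$ edges of a spanning forest, and $|T|\le M$ on the others. The indices can be chosen in at most $M^V$ ways, so
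\begin{equation}\label{moment}
\int_{\T^M}W^{12}\,\frac{du}{(2\pi)^M}\lesssim M^{18}\ln^{12}M\,.
\end{equation}

We transfer this to the curve $u(z)$ over $I_M:=[M^2+M^{-4},(M+1)^2]$, where $M^{-2}\le k_n\le M+1$. The exponents $C$ below are absolute. The Fourier coefficients of $W^{12}$ have absolute sum $O(M^C)$. Each nonconstant term becomes $e^{i\ell F(z)}$, where $F=\sum_nm_nk_n$ has between one and $24$ nonzero integer coefficients of size $O(M)$. The derivative $F^{(j)}$ is a fixed nonzero multiple of $\sum_nm_nk_n^{1-2j}$. The numbers $k_n^{-2}$ are at most $M^4$ and are separated by at least $(M+1)^{-4}$. Inverting a Vandermonde matrix, we get
\[
\max_{1\le j\le24}|F^{(j)}(z)|\gtrsim M^{-C},\qquad\max_{1\le j\le25}|F^{(j)}(z)|\lesssim M^C.
\]
Hence $I_M$ splits into $O(M^C)$ intervals, on each of which $|F^{(j)}|\gtrsim M^{-C}$ for a single $j\le24$. Van der Corput's lemma \cite[Sec.~VIII.1]{St} states that $|\int e^{i\phi}|\lesssim(\inf|\phi^{(j)}|)^{-1/j}$ over any interval if $j\ge2$. For $j=1$ we integrate by parts. In this way we obtain
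\[
\int_{I_M}W(u(z))^{12}\,dz\lesssim M^{19}\ln^{12}M+M^C\ell^{-1/24}.
\]
There is an absolute $\gamma\in(0,1)$ such that the first term dominates for $M^2\le\ell^\gamma$.

On $I_M$ we have $K'\lesssim M^2$ and $|dW(u(z))/dz|\lesssim\ell M^5$. Divide $I_M$ into intervals whose length is a small constant times $\ell^{-1}M^{-3}$. Each of them meets $O(1)$ gaps by (\ref{labels}), and if it meets one, then $|W|\gtrsim M^2$ throughout. The number of gaps which meet $I_M$ is therefore
\[
\lesssim\ \ell M^3\cdot M^{-24}\cdot M^{19}\ln^{12}M=\ell M^{-2}\ln^{12}M\,.
\]
By (\ref{labels}), the omitted interval $[M^2,M^2+M^{-4}]$ meets $O(\ell M^{-2})$ gaps, and the values $M<5N^2$ contribute $O(\ell)$. Summing over $M$, we find that {\em for any configuration with $N$ centers per cell,}
\begin{equation}\label{tail}
G(\ell,\ell^\gamma)-G(\ell,E)\le C_N\,\ell\,E^{-1/3},\qquad1\le E\le\ell^\gamma .
\end{equation}

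Combining this with (\ref{total}) and (\ref{fixedE}), we arrive at the first main result. {\em There is an absolute constant $\gamma>0$ such that for a single array with any $\alpha\in\R$ and $b\in(0,\pi)$,}
\begin{equation}\label{main1}
\lim_{\ell\to\infty}\ \sup_{1\le E\le\ell^\gamma}\left|\frac{G(\ell,E)}\ell-\int_1^E\rho(z)\,dz\right|=0\,.
\end{equation}
{\em The density (\ref{rho}) is positive almost everywhere in $(1,q^2)$, vanishes above $q^2$, and satisfies (\ref{onechannel})--(\ref{total}).} In particular, if $b/\pi$ is irrational, every bounded open interval in $(1,\infty)$, however high, contains a number of gaps asymptotically proportional to $\ell$. If $b/\pi$ is rational, (\ref{main1}) counts all the gaps of $H$. For $b=\pi/2$, for instance, their number is $\sqrt3\,\ell/\pi+o(\ell)$.

\section{High energies at a fixed period}

Now we let $N$ be arbitrary and keep $\ell$ in a compact interval $J\subset(0,\infty)$. We consider the energies $z\in[X^2,4X^2]$, where $X$ is a large power of two. The notation $A\prec B$ means that $A\le C_\eps X^\eps B$ for every $\eps>0$. Constants may depend on $J$.

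\subsection{A test for gaps}

Let $P:=X/\ln^2X$, and let $\cP$ be the set of primes in $[P,2P]$. Choose a smooth nondecreasing function $\eta$ which is zero on $(-\infty,1]$ and one on $[2,\infty)$, and put $g_n(z):=\eta((z-n^2)/X)$. These weights remove the threshold singularities. They affect only $O(1)$ channels, so
\[
\tilde S_p:=\sum_ng_n\sin(p\ell k_n)=S_p+O(1)\,.
\]
To square this sum we introduce {\em triples} $\sigma=(n,m,\pm)$ with $n\le m\lesssim X$, the minus sign being allowed only for $n<m$. Their frequencies are $\lambda_\sigma:=k_n\pm k_m>0$. Then
\begin{equation}\label{test}
\sum_{p\in\cP}\tilde S_p^2=\frac{\#\cP}2\sum_ng_n^2+\operatorname{Re}\cW\,,\qquad
\cW(\ell,z):=\sum_{p\in\cP}\sum_\sigma e_\sigma g_ng_m\,e^{ip\ell\lambda_\sigma},
\end{equation}
with constants $e_\sigma\in\{1,-1,-\frac12\}$.

In a gap the left--hand side of (\ref{test}) is $O(N^2P^2)$ by (\ref{parseval}). The first term on the right is $\gtrsim PX/\ln X=P^2\ln X$. Hence, once $X$ is large enough in terms of $N$, {\em every $z\in[X^2,4X^2]$ in a gap satisfies}
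\begin{equation}\label{large}
|\cW(\ell,z)|\ge P^2.
\end{equation}
The function $\cW$ does not depend on the point interactions. To show that it is seldom this large, we shall prove
\begin{equation}\label{meansquare}
\int_J\int_{X^2}^{4X^2}\bigl|(X^{-2}\partial_\ell)^r\partial_z^{r'}\cW\bigr|^2\,dz\,d\ell\prec X^5,\qquad r,r'\in\{0,1\}\,.
\end{equation}

\subsection{Expansion of the mean square}

With a triple we associate the quantities
\[
\kappa:=\pm k_nk_m\,,\qquad\mu:=\frac X{k_m}\,,\qquad R:=n^2+m^2,\qquad
d:=\begin{cases}m^2-n^2,&n<m,\\ X,&n=m.\end{cases}
\]
We use them only for $X^2/2\le z\le5X^2$ and $k_m^2\ge X$. Direct computation gives
\begin{gather}
\frac{\lambda'}\lambda=\frac1{2\kappa}\,,\qquad\lambda^2=2z-R+2\kappa\,,\qquad\kappa^2=z^2-Rz+n^2m^2,\label{identities}\\
\frac dX\lesssim\lambda\lesssim X\,,\qquad\frac{X^2}{\mu^2}\le|\kappa|\lesssim\frac{X^2}\mu\,,\qquad1\lesssim\mu\le X^{1/2},\qquad\int\mu^2\,dz\prec X^2.\label{sizes}
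\end{gather}
By the divisor bound, a positive integer of size $O(X^2)$ has $\prec1$ representations as a sum or a difference of two squares. Therefore
\begin{equation}\label{divisor}
\#\{\sigma:\ R_\sigma=R\}\prec1\,,\qquad\#\{\sigma:\ d_\sigma\le d\}\prec d\,,\qquad\sum_\sigma\frac1{d_\sigma}\prec1\,.
\end{equation}

Each of the four functions in (\ref{meansquare}) has the form $\sum_{p,\sigma}A_{p,\sigma}(\ell,z)e^{ip\ell\lambda_\sigma}$. We have $|\lambda'|\le k_m^{-1}$ and $|\lambda''|\le k_m^{-3}$, and the derivatives of $g_ng_m$ are $O(k_m^{-2})$. It follows that $|A|\lesssim\mu$ and $|\partial_zA|\lesssim\mu^3/X^2$, and the same bounds hold for all $\ell$--derivatives.

We majorize the domain of integration by smooth cutoffs in $\ell$ and $z/X^2$, compactly supported in $(0,\infty)$ and $(\frac12,5)$, and expand the square. Quantities belonging to the two triples are marked by the indices $1$ and $2$. We write $\mu_+$ and $\mu_-$ for the larger and the smaller of $\mu_1,\mu_2$. The result is a sum of integrals
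\[
\mathcal I=\iint B\,e^{i\ell\Phi}\,d\ell\,dz\,,\qquad\Phi:=p_1\lambda_1-p_2\lambda_2\,,
\]
with smooth, compactly supported amplitudes satisfying
\begin{equation}\label{amplitude}
|\partial_\ell^jB|\lesssim\mu_1\mu_2\,,\qquad|\partial_\ell^j\partial_zB|\lesssim\mu_1\mu_2\,\frac{\mu_+^2}{X^2}\,,\qquad j=0,1,\dots
\end{equation}
Integration by parts in $\ell$ thus supplies any fixed negative power of $1+|\Phi|$. By symmetry we may assume $d_2\le d_1$. We put
\[
\Delta:=|R_1-R_2|\,,\qquad h:=\Bigl(\ln\frac{\lambda_1}{\lambda_2}\Bigr)'=\frac1{2\kappa_1}-\frac1{2\kappa_2}\,.
\]
By (\ref{identities}), the function $\kappa_1^2-\kappa_2^2$ is linear in $z$. If $\Delta\ne0$, there is therefore a $z_*\in\R$ such that
\begin{equation}\label{linear}
|\kappa_1^2-\kappa_2^2|=\Delta\,|z-z_*|\,,
\end{equation}
and $h$ has at most one zero. Notice also that for a fixed $\sigma_1$ the sum of $1/\Delta$ over all $\sigma_2$ with $\Delta\neq0$ is $\prec1$, by (\ref{divisor}).

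\subsection{Equal primes}

Let $p_1=p_2$ be fixed, and fix $\eps>0$. Up to a negligible error, $|\mathcal I|\lesssim\int\mu_1\mu_2\,dz$, where the integral is taken over the set on which $|\lambda_1-\lambda_2|\le X^{\eps-1}$. There are $\prec X^{2+2\eps}$ pairs of triples with $\Delta\le X^{2\eps}$, and each of them contributes $\prec X^2$ by (\ref{sizes}).

Suppose that $\Delta>X^{2\eps}$. On the set in question $|\lambda_1^2-\lambda_2^2|\lesssim X^\eps$, so the second identity in (\ref{identities}) gives $|\kappa_1-\kappa_2|\ge\Delta/4$. Hence $|h|\gtrsim\Delta\mu_1\mu_2/X^4$. On the same set $|\ln(\lambda_1/\lambda_2)|\prec X^{2\eps}/d_1$. For $d_1\ge X^{2\eps}$ this follows from $\lambda_1\gtrsim d_1/X$, and otherwise from the trivial bound $O(\ln X)$. Since $\ln(\lambda_1/\lambda_2)$ has at most two intervals of monotonicity,
\[
\int\mu_1\mu_2\,dz\lesssim\frac{X^4}\Delta\int|h|\,dz\prec\frac{X^{4+2\eps}}{\Delta\,d_1}\,.
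\]
The sum over $\sigma_2$ and then over $\sigma_1$ is $\prec X^{4+2\eps}$. There are fewer than $X$ primes in $\cP$ and $\eps$ is arbitrary, so the terms with $p_1=p_2$ contribute $\prec X^5$.

\subsection{Distinct primes}

Here we use primality. The fractions $p_1/p_2$ with $p_1\ne p_2$ are all different, so they are separated by at least $(2P)^{-2}$. Since $\Phi=p_2\lambda_1(p_1/p_2-\lambda_2/\lambda_1)$, we have for every $z$
\begin{equation}\label{farey}
\sum_{p_1\ne p_2}(1+|\Phi|)^{-2}\lesssim1+\frac P{\lambda_1}\lesssim\frac{X^2}{d_1}\,.
\end{equation}
The pairs of triples with $\Delta=0$ therefore contribute $\prec\sum_{\sigma_1}X^4/d_1\prec X^4$.

For $\Delta\ne0$ we must also use the oscillation in $z$. Put
\[
\omega(z):=\frac1{|z-z_*|}+\frac{\mu_1^2+\mu_2^2}{X^2}\,.
\]
Then $1/|\kappa_i|$ and $|\kappa_i'/\kappa_i|$ are $O(\omega)$, and $|\omega'|\lesssim\omega^2$. Moreover, $|h'|\lesssim\omega|h|$. This is clear if $\kappa_1$ and $\kappa_2$ have opposite signs. Otherwise it follows from (\ref{linear}) and the formula
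\[
h=\frac{\kappa_2^2-\kappa_1^2}{2\kappa_1\kappa_2(\kappa_1+\kappa_2)}\,.
\]

The vector field $\cD:=\partial_z-(\ell/2\kappa_2)\,\partial_\ell$ annihilates $\ell\lambda_2$, so
\[
\cD(\ell\Phi)=\ell p_1\lambda_1h\,,\qquad|\cD(\ell\Phi)|\gtrsim\frac{d_1|h|}{\ln^2X}\,.
\]
We split $B$ by means of the factor $\eta(d_1|h|/\omega)$, which vanishes near $z_*$ and has derivative $O(\omega)$. In the part containing this factor we integrate by parts once along $\cD$. The divergence of $\cD$ is $O(\omega)$, and so is the logarithmic $\cD$--derivative of $\ell\lambda_1h$, which equals $h+h'/h$. By (\ref{amplitude}), the new amplitude and its $\ell$--derivatives are $\prec\mu_1\mu_2\,\omega/(d_1|h|)$. On the support of this part $\omega\le d_1|h|$, while on the support of the other part $\omega\ge d_1|h|/2$. Integrating both parts twice by parts in $\ell$ and using (\ref{farey}), we get
\begin{equation}\label{afterparts}
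\sum_{p_1\ne p_2}|\mathcal I|\prec\frac{X^2}{d_1}\int\mu_1\mu_2\min\Bigl\{1,\frac\omega{d_1|h|}\Bigr\}\,dz\,.
\end{equation}

Next we check that
\begin{equation}\label{hlower}
|h|\gtrsim\frac{\Delta\,\mu_+^3}{X^6\,\omega}\,.
\end{equation}
If $|\kappa_1|$ and $|\kappa_2|$ differ by a factor of at most two, both are $O(X^2/\mu_+)$. Then (\ref{linear}) gives $|h|\gtrsim\Delta|z-z_*|\,\mu_+^3/X^6$, which implies (\ref{hlower}). Otherwise $|h|\gtrsim1/\min_i|\kappa_i|\gtrsim\mu_+/X^2$. This is sufficient too, because $\Delta\lesssim X^2$ and $\omega\ge\mu_+^2/X^2$.

Using $\min\{1,y\}\le\sqrt y$ and (\ref{hlower}), we see that the integrand in (\ref{afterparts}) is
\[
\lesssim\ X^3(d_1\Delta)^{-1/2}\mu_-^{1/2}\,\omega\,.
\]
The integral of $\omega$ over $|z-z_*|\ge1$ is $\prec1$. On $|z-z_*|<1$ we use instead $\mu_1\mu_2\le X\lesssim X^3(d_1\Delta)^{-1/2}$. With $\bar\mu:=\sup_z\mu_-$ this gives
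\begin{equation}\label{perpair}
\sum_{p_1\ne p_2}|\mathcal I|\prec X^5\,d_1^{-3/2}\,\Delta^{-1/2}\,\bar\mu^{1/2}.
\end{equation}

It remains to sum over the triples. If $m_2\le X/2$, then $\bar\mu\lesssim1$. If $m_2>X/2$, the inequality $\max_ik_{m_i}^2\ge X+|m_1^2-m_2^2|$ gives
\[
\bar\mu\lesssim\bar\mu^2\lesssim\frac X{1+|m_1-m_2|}\,,
\]
and for each such $m_2$ there are $O(d_1/X)$ triples with $d_2\le d_1$. Together with (\ref{divisor}) this shows that $\sum_{\sigma_2}\bar\mu\prec d_1$. By the Schwarz inequality,
\[
\sum_{\sigma_2}\Delta^{-1/2}\bar\mu^{1/2}\le\Bigl(\sum_{\sigma_2}\frac1\Delta\Bigr)^{1/2}\Bigl(\sum_{\sigma_2}\bar\mu\Bigr)^{1/2}\prec d_1^{1/2}.
\]
The sum of (\ref{perpair}) over both triples is thus $\prec X^5\sum_{\sigma_1}1/d_1\prec X^5$. This completes the proof of (\ref{meansquare}).

\subsection{The number of gaps}

We pass from the mean square to large values as in Gallagher's proof of the large sieve \cite{Ga}. Divide $J\times[X^2,4X^2]$ into boxes of width comparable to $X^{-2}$ and of height one. Apply the one--dimensional Sobolev inequality in each variable. It bounds the maximum of $|\cW|^2$ on a box by $CX^2$ times the sum of the integrals over the box of the four squares in (\ref{meansquare}). Hence the number of boxes containing a point which satisfies (\ref{large}) is
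\[
\prec\ X^2\cdot X^5\cdot P^{-4}\ \prec\ X^3.
\]

Let $\frac12<\tau<1$. The number of columns which contain more than $X^{2\tau}$ such boxes is $\prec X^{3-2\tau}$. Call a period exceptional if it belongs to the base of one of these columns for infinitely many $X=2^j$. The bases have length $O(X^{-2})$, and the series $\sum_j2^{j(3-2\tau+\eps-2s)}$ converges if $s>\frac32-\tau$ and $\eps$ is small. The exceptional periods therefore form a set of Hausdorff dimension at most $\frac32-\tau$.

For any other period and all large $X$, the gaps in $[X^2,4X^2]$ are covered by $X^{2\tau}$ unit intervals. Each of these meets $O(1)$ gaps by (\ref{labels}). Summing over $X$ and exhausting $(0,\infty)$ by countably many intervals $J$, we obtain the second main result. {\em For every $\tau\in(\frac12,1)$ there is a set of periods of Hausdorff dimension at most $\frac32-\tau$ outside which $G(\ell,E)=O(E^\tau)$ as $E\to\infty$. This set does not depend on the number of centers, their positions or their coupling constants. In particular, for all $\ell$ outside a single set of Lebesgue measure zero,}
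\begin{equation}\label{main2}
G(\ell,E)=O\bigl(E^{1/2+\eps}\bigr)\qquad\text{\em for every }\eps>0\,.
\end{equation}
{\em The same bounds hold for the total length of the gaps below $E$.}

We do not claim that the exponent $\frac12$ is optimal. It is the limit of the present argument, since the diagonal terms in (\ref{meansquare}) are already of the order $X^5$ up to logarithms. A proof of the Bethe--Sommerfeld property along these lines would have to show that (\ref{parseval}) fails at every large energy, whereas we have shown that it fails outside a set of measure $O(E^{1/2+\eps})$ in $[1,E]$.

\end{document}
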